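# Anomalous Exponents of a Passive Density in Compressible Flow beyond the ε Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical dimensions $\Delta_n$ of the powers of a density advected by a compressible, white-in-time velocity of roughness $\varepsilon$ are known to order $\varepsilon^2$. The parameter of that expansion is $\varepsilon n$, so it gives no information about high moments. We study $\Delta_n$ without expanding in $\varepsilon$. At large space dimension $d$ and compressibility $\wp$ we obtain the anomalous part in closed form, $-d\wp\varepsilon\,n(n-1)/(2+\wp\varepsilon n)+O(1)$. This formula is proved for every $n$ on an interval of small $\varepsilon$, and for $n\le3$ at all $\varepsilon$. For arbitrary $n$ and $\varepsilon$ it holds as $d\to\infty$ with relative error $O(n^{-1}\ln n)$, so it resums the expansion at fixed $\varepsilon n$. For every finite $d$ and every nonzero compressibility we prove that $\Delta_n/n\to-(d+1-\varepsilon/2)$. The correction to this linear law is bounded for $\varepsilon>1$ and is of exact order $(\ln n)^{1-\varepsilon}$ for $\varepsilon<1$.

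## I. INTRODUCTION

Kraichnan's rapid-change model [1] is the standard setting for the study of anomalous scaling; see the review [2]. In a compressible flow a transported density forms clusters, and the anomalies appear in the powers of the field itself. The density obeys

$$\partial_t\theta+\partial_i(v_i\theta)=\nu_0\triangle\theta+f, \tag{1.1}$$

where $f$ is a random source and the velocity is centered and Gaussian:

$$\langle v_i(t,{\bf x})v_j(t',{\bf x}')\rangle=D_0\,\delta(t-t')\int\frac{d{\bf k}}{(2\pi)^d}\,\frac{P_{ij}({\bf k})+\alpha Q_{ij}({\bf k})}{(k^2+m^2)^{(d+\varepsilon)/2}}\,e^{i{\bf k}\cdot({\bf x}-{\bf x}')}. \tag{1.2}$$

Here $P$ and $Q$ are the transverse and longitudinal projectors, $0<\varepsilon<2$, and $\Lambda=(D_0/\nu_0)^{1/\varepsilon}$ is the ultraviolet scale. We take $\alpha>0$, with the potential limit $\alpha\to\infty$ included, and write $\wp=\alpha/(d-1+\alpha)$ for the degree of compressibility.

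Adzhemyan and Antonov [3] identified the anomalous exponents with the critical dimensions $\Delta_n=n(-1+\varepsilon/2)+\gamma_n$ of the operators $\theta^n$. They found $\gamma_2$ exactly and obtained

$$\gamma_n=-\tfrac12 d\wp\, n(n-1)\varepsilon+\tfrac14n(n-1)\left[2\wp(d\wp-1)+d\wp^2h(d)(n-2)\right]\varepsilon^2+O(\varepsilon^3), \tag{1.3}$$

with $h(d)={}_2F_1(1,1;d/2+1;1/4)$. They observed that the truncated series changes sign at large $n$. They left open the resummation at $\varepsilon n\simeq1$ and the true large-$n$ behavior.

The case $d=1$ had been studied in [4]. Later work treated anisotropic sectors [5], the transition to collapsing trajectories at $\wp=d/\varepsilon^2$ [6,7], and the high-order coefficients of the series in $\varepsilon$ [8]. For $n\ge3$ we know of no analytic result that goes past (1.3) for the rough flow in general dimension. For smooth flows, Bec, Gawędzki and Horvai [9] computed the mass exponents in $d=2$, found that they saturate, and posed the rough case as an open question. The three-loop [10], large-$d$ [11] and instanton [12] results concern a different family of exponents, those of an incompressibly advected scalar.

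We first define $\gamma_n$ without perturbation theory. The diagrams that renormalize $\theta^n$ in [3] contain no source lines. At zero external momenta they represent the moment

$$M_n(t)=\langle\theta^n(t,{\bf x})\rangle$$

of the problem with $f=0$ and $\theta(0,{\bf x})=1$. We consider this problem at $m=0$, so that the infrared scale is $\ell\propto t^{1/(2-\varepsilon)}$, and put

$$\gamma_n=-\lim_{t\to\infty}\frac{\ln M_n(t)}{\ln(\Lambda\ell)},\qquad \tau_n=d(n-1)+\gamma_n. \tag{1.4}$$

We call $\tau_n$ the mass exponent. The existence of the limit is not assumed: each estimate below is proved for both the upper and the lower limit. In the collapsing phase $\wp\ge d/\varepsilon^2$ the estimates remain valid, but (1.4) need not be the continuation of the series (1.3).

**Large dimension.** For fixed $n\ge2$, $0<\varepsilon<2$, $0<\wp\le1$ and $d\to\infty$, we prove

$$\frac{d(n-1)}{1+\wp\varepsilon\rho_n}-O(1)\le\tau_n\le\frac{d(n-1)}{1+\wp\varepsilon n/2}+O(1). \tag{1.5}$$

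The geometric constant $\rho_n=\rho_n(\varepsilon)$ satisfies

$$\frac n2\le\rho_n\le\frac n2\,\frac{n-1}{n-H_n},\qquad H_n=\sum_{k=1}^n\frac1k. \tag{1.6}$$

Moreover, $\rho_n=n/2$ for all $\varepsilon$ if $n\le3$, and for $\varepsilon\le\varepsilon_n$, with some $\varepsilon_n>0$, if $n\ge4$. In these cases the two bounds meet, and

$$\boxed{\;\gamma_n=-\frac{d\,\wp\varepsilon\,n(n-1)}{2+\wp\varepsilon n}+O(1)\;}\qquad(d\to\infty). \tag{1.7}$$

Thus $\lim_{d\to\infty}\gamma_n/d$ is determined to all orders in $\varepsilon$ for every $n$. In the remaining cases, (1.7) gives the large-$d$ value of $\gamma_n/d$ with relative error at most $(H_n-1)/(n-H_n)$, uniformly in $\varepsilon$ and $\wp$. Taking $d\to\infty$, and then $n\to\infty$ with $z=\wp\varepsilon n$ fixed, gives the resummation

$$\frac{\gamma_n}{d\,n}\to-\frac{z}{2+z}. \tag{1.8}$$

**Large order.** For fixed $d\ge1$, $\alpha>0$ and $\varepsilon$, we prove

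$$\Delta_n=-n\left(d+1-\frac\varepsilon2\right)+d+\tau_n, \tag{1.9}$$

where $\tau_n$ is nonnegative and nondecreasing, and for all large $n$

$$\begin{array}{ll}
c(\ln n)^{1-\varepsilon}\le\tau_n\le C(\ln n)^{1-\varepsilon},&0<\varepsilon<1,\\[2pt]
\tau_n\le C(\ln\ln n)^2,&\varepsilon=1,\\[2pt]
\tau_n\le C,&1<\varepsilon<2.
\end{array} \tag{1.10}$$

The positive constants $c,C$ do not depend on $n$.

In Sec. II we relate the moments to the probability that $n$ particles gather in a small region. The bounds (1.5) are derived in Sec. III, and $\rho_n$ is estimated in Sec. IV. Section V contains the proof of (1.10). The results and their limits are discussed in Sec. VI.

## II. MOMENTS OF THE DENSITY AND COLLAPSE OF CLUSTERS

The relative motion of $n$ particles carried by the flow is a diffusion on the space of configurations $x=({\bf x}_1,\dots,{\bf x}_n)$ modulo translations [2,6]. We measure lengths in a suitable multiple of $1/\Lambda$ and rescale time. The generator is then $\mathcal L_1$, where

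$$\mathcal L_\kappa=-\sum_{i<j}\left[\kappa\mathbb 1+S({\bf x}_{ij})\right]:\partial_i\partial_j,\qquad S({\bf x})=|{\bf x}|^\varepsilon(\mathbb 1+b\,\hat{\bf x}\otimes\hat{\bf x}), \tag{2.1}$$

$${\bf x}_{ij}={\bf x}_i-{\bf x}_j,\qquad b=\frac{\varepsilon(\alpha-1)}{d-1+\alpha+\varepsilon}\in(-1,\varepsilon].$$

In these units $\ell=t^{1/(2-\varepsilon)}$. Measuring lengths in units of $R$ and times in units of $R^{2-\varepsilon}$ turns $\mathcal L_1$ into $\mathcal L_\kappa$ with $\kappa=R^{-\varepsilon}$.

For a translation-invariant function $\Phi$, set ${\bf p}_i=\partial_i\Phi$ and $\hat{\bf p}=\sum_i{\bf p}_ie^{i{\bf k}\cdot{\bf x}_i}$. The quadratic variation rate $\Gamma(\Phi)=\mathcal L_\kappa\Phi^2-2\Phi\mathcal L_\kappa\Phi$ is

$$\Gamma(\Phi)=-\sum_{i\ne j}{\bf p}_i\cdot[\kappa\mathbb 1+S({\bf x}_{ij})]{\bf p}_j=\kappa\sum_i|{\bf p}_i|^2+\int d{\bf k}\,\frac{c_\perp|P\hat{\bf p}|^2+c_\parallel|Q\hat{\bf p}|^2}{k^{d+\varepsilon}}, \tag{2.2}$$

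with $c_\perp\ge0$ and $c_\parallel>0$. Its polarization is denoted by $\Gamma(\cdot,\cdot)$.

The correlator $F(t,y)=\langle\prod_i\theta(t,{\bf y}_i)\rangle$ solves $\partial_tF=\mathcal L_1^*F$ with $F(0,y)=1$. Hence, for any set $U$,

$$\int_UF(t,y)\,dy=\int\mathsf P_x\{x(t)\in U\}\,dx, \tag{2.3}$$

where $\mathsf P_x$ is the law of the diffusion started at $x$. As usual, correlators are understood as limits of those for a smooth velocity with a finite correlation length.

Hölder's inequality gives $0\le F(t,y)\le F(t,0)=M_n(t)$. Averaging over the velocity on an initial time interval replaces the density at the end of that interval by its mean, $1$. By Jensen's inequality, $M_n(t)$ is therefore nondecreasing.

We measure the size of a configuration by

$$W(x)=\sum_{\mu=1}^d\left(\max_ix_i^\mu-\min_ix_i^\mu\right).$$

Let $U=\{W\le r_0\}$, and let $\Theta$ be the hitting time of $U$. In this section constants may depend on all parameters of the model and on $n$. We claim that for a small $s>0$ and any sufficiently large $r_0$,

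$$c\int_UF(t,y)\,dy\le M_n(t)\le C\int_UF(t-s,y)\,dy. \tag{2.4}$$

The first inequality follows from $F\le M_n$. For the second, apply Duhamel's formula at $y=0$, using the heat kernel $g_u$ of the molecular part of (2.1). Since $\int|\partial\partial g_u|\,|y|^\varepsilon dy\le Cu^{-1+\varepsilon/2}$, we get

$$M_n(t)\le\int g_s(y)F(t-s,y)\,dy+Cs^{\varepsilon/2}M_n(t).$$

This estimate is uniform in the regularization, and iterating it shows that $M_n$ is finite. Choose $s$ so that $Cs^{\varepsilon/2}\le1/4$, and $r_0$ so that $g_s$ has mass at most $1/4$ outside $U$. Absorbing these two contributions gives (2.4).

The function $W$ is the maximum of finitely many linear functions of the separations. Each of them is a martingale with quadratic variation rate at most $C(1+W^\varepsilon)$. Applying the exponential martingale inequality until $W$ halves or doubles gives

$$\mathsf P_x\{\Theta\le t\}\le C\exp[-cW(x)^{2-\varepsilon}/t],\qquad W(x)\ge2r_0. \tag{2.5}$$

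Initial points with $W>\ell^{1+\delta}$, for any $\delta>0$, therefore contribute $o(1)$ to (2.3). We draw three conclusions.

**(i)** *If $\int_{W\le R}\mathsf P_x\{\Theta<\infty\}dx\le CR^{d(n-1)-\sigma}$ for all large $R$, then $\tau_n\ge\sigma$.*

This follows from (2.3)–(2.5) with $R=\ell^{1+\delta}$ and $\delta\to0$.

**(ii)** *Suppose that for all large $R$, the bound $\mathsf P_x\{\Theta\le R^{2-\varepsilon}\ln^2R\}\ge cR^{-\sigma}$ holds on a set of volume at least $cR^{d(n-1)}$. Then $\tau_n\le\sigma+2$.*

During the unit time that follows $\Theta$, the process spends a mean time at least $c$ in $\{W\le2r_0\}$. Put $T=R^{2-\varepsilon}\ln^2R+1$, and integrate the first inequality of (2.4), with $2r_0$ in place of $r_0$, over $[0,T]$. Monotonicity gives $TM_n(T)\ge cR^{d(n-1)-\sigma}$. Since $\ell=R^{1+o(1)}$ at $t=T$, the claim follows.

**(iii)** *The exponents satisfy $0=\tau_1\le\tau_2\le\cdots$.*

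Write (2.3) for $n+1$ particles, restrict it to $W\le\ell^{1+\delta}$, and drop the condition on the last particle. By (2.4), $M_{n+1}\le C\ell^{d(1+\delta)}M_n$.

## III. THE EXPONENTS AT LARGE DIMENSION

We write $a=\varepsilon/2$ and $s_{ij}=|{\bf x}_{ij}|^2$. At fixed $\wp$ one has $b=\wp\varepsilon+O(1/d)$, so we may assume $0\le b\le\varepsilon$ and $d>n$.

### A. Lower bound

Suppose the particles form a nondegenerate simplex. Let ${\bf f}_i$ be the gradient of the $i$th barycentric coordinate within their affine hull, so that

$$\sum_i{\bf f}_i=0,\qquad{\bf f}_l\cdot{\bf x}_{ij}=\delta_{li}-\delta_{lj}.$$

Put $\mathsf L_{ij}={\bf f}_i\cdot{\bf f}_j$, and define

$$X=-\sum_{i<j}\mathsf L_{ij}s_{ij}^a,\qquad Y=\sum_{i<j}s_{ij}^{a-1},\qquad\rho_n=\sup\frac YX, \tag{3.1}$$

the supremum being over all simplices. It does not depend on $d$, and Sec. IV shows that $X>0$. We also need $X_0=-\sum_{i<j}\mathsf L_{ij}=\frac12{\rm tr}\,\mathsf L>0$.

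Let $V$ be the squared volume of the simplex. The matrix $\mathsf L$ is the inverse of the Gram matrix on vectors with zero sum. Differentiating the determinant and the inverse gives

$$\partial_i\ln V=2{\bf f}_i,\qquad\partial_i\otimes\partial_j\ln V=2(\mathsf L_{ij}\Pi-{\bf f}_j\otimes{\bf f}_i).$$

Here $\Pi$ is the projector of rank $d-n+1$ onto the directions orthogonal to the simplex. Substitution into (2.1) and (2.2) yields

$$\mathcal L_1\ln V=2(d-n)(X+X_0)-2bY,\qquad\Gamma(\ln V)=8(X+X_0+bY).$$

Therefore

$$\mathcal L_1V^{-q}=2qV^{-q}\left[(2q-d+n)(X+X_0)+(2q+1)bY\right]. \tag{3.2}$$

Take $2q=(d-n-b\rho_n)/(1+b\rho_n)$, which is positive for large $d$. Then $(2q+1)b\rho_n=d-n-2q$, so the right side of (3.2) is nonpositive. Since $V$ is bounded on $U$, the supermartingale inequality gives $\mathsf P_x\{\Theta<\infty\}\le CV(x)^{-q}$.

Up to a constant, $V$ is the product of the squared Gram–Schmidt altitudes. Each altitude is the length of a projection onto at least $d-n+2>2q$ dimensions, so $V^{-q}$ is locally integrable. Its degree of homogeneity is $-2q(n-1)$. By (i),

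$$\tau_n\ge(n-1)\frac{d-n-b\rho_n}{1+b\rho_n}. \tag{3.3}$$

This holds at finite $d$ whenever $b\ge0$ and the right side is positive. It implies the first inequality in (1.5).

### B. Upper bound

We now follow clusters that remain close to a regular simplex, the configuration that also governs the large-$d$ analyses [11,12]. Define

$$I=\sum_{i<j}s_{ij},\qquad\eta_{ij}=\binom n2\frac{s_{ij}}I-1,\qquad\chi=1-d|\eta|^2,\qquad u=I^{-q}\chi^2.$$

We work where $\chi>0$, and rescale so that $I=\binom n2$. Assume $\kappa\le1/d$ and $q=O(d)$. The constants in the local estimates below do not depend on $d$.

In the variables $s_{ij}$ the drift is $\mathcal L_\kappa s_{ij}=2[d\kappa+(d+b)s_{ij}^a]$. The diffusion matrix $\Gamma(s_{ij},s_{kl})$ is smooth near $\eta=0$ and depends on $d$ only through $b$ and $\kappa$.

This matrix is uniformly positive definite. Indeed, apply (2.2) within the affine hull. The integral is positive unless ${\bf k}\cdot\hat{\bf p}\equiv0$, which forces all ${\bf p}_i=0$. This gives positivity at $b=0$ and $b=\varepsilon$, and the form is affine in $b$.

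Put $\mathcal H=I^q\mathcal L_\kappa I^{-q}$ and $\tilde{\mathcal L}=\mathcal L_\kappa-q\,\Gamma(\ln I,\cdot)$. Then

$$I^q\mathcal L_\kappa u=\chi^2\mathcal H+2\chi\tilde{\mathcal L}\chi+\Gamma(\chi). \tag{3.4}$$

At the regular simplex, the positions ${\bf y}_i$ relative to the centroid satisfy ${\bf y}_i\cdot{\bf y}_j=-1/(2n)$ and ${\bf y}_i\cdot{\bf x}_{ij}=1/2$ for $i\neq j$. Using $\partial_iI=2n{\bf y}_i$, we find

$$\mathcal H(0)=2q\left[\frac{2q+2}{n-1}\left(1+\kappa+\frac{nb}2\right)-d(1+\kappa)-b\right]. \tag{3.5}$$

Permutations of the particles act transitively on the edges, and $\sum\eta_{ij}=0$. Hence the gradient of $\mathcal H$ and the drift $\tilde{\mathcal L}\eta$ both vanish at $\eta=0$. For $|\eta|^2\le1/d$ it follows that

$$\mathcal H=\mathcal H(0)+O(d),\qquad\tilde{\mathcal L}\chi=O(d),\qquad\Gamma(\chi)\ge cd^2|\eta|^2=cd(1-\chi).$$

Completing the square in $\chi$ shows that (3.4) is at least $\chi^2[\mathcal H(0)-Cd]$. By (3.5), this exceeds $\chi^2$ for

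$$2q=\frac{d(n-1)}{1+nb/2}+K, \tag{3.6}$$

with a sufficiently large constant $K$ independent of $d$.

Now fix $d$ and undo the rescaling. There is an $I_0$ such that $\mathcal L_1u\ge cI^{a-1}u$ wherever $\chi>0$ and $I\ge I_0$. Choose $r_0$ so that $U$ contains $\{I\le I_0\}$.

Start in the set $R^2\le I\le2R^2$, $\chi\ge1/2$, whose volume is proportional to $R^{d(n-1)}$. Stop when $\chi=0$, when $I=I_0$, when $I=32R^2$, or at time $T=R^{2-\varepsilon}\ln^2R$. Until then, $u\exp(-c'tR^{\varepsilon-2})$ is a bounded submartingale. Therefore

$$\tfrac14(2R^2)^{-q}\le(32R^2)^{-q}+I_0^{-q}\left[\mathsf P_x\{\Theta\le T\}+e^{-c'\ln^2R}\right].$$

Since $q\ge1$, we obtain $\mathsf P_x\{\Theta\le T\}\ge cR^{-2q}$ for large $R$. By (ii), $\tau_n\le2q+2$, which is the second inequality in (1.5).

## IV. THE GEOMETRIC CONSTANT

For the regular simplex $Y/X=n/2$. Thus $\rho_n\ge n/2$, with equality for $n=2$. Below we write $\beta=1-a$.

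### A. A bound for all $n$ and $\varepsilon$

By Schoenberg's theorem [13], any finite Euclidean point set admits a map $\phi$ into a Hilbert space with $|\phi({\bf x})-\phi({\bf y})|^2=|{\bf x}-{\bf y}|^{2a}$. Write $\phi_i=\phi({\bf x}_i)$. Then $X=\|\sum_i\phi_i\otimes{\bf f}_i\|^2$ is the squared Hilbert–Schmidt norm of the linear map that sends ${\bf x}_{ij}$ to $\phi_i-\phi_j$.

Order the vertices. Let $h_k$ be the distance from ${\bf x}_k$ to the affine hull of its predecessors, attained at ${\bf o}=\sum_{j<k}\lambda_j{\bf x}_j$ with $\sum\lambda_j=1$. In the Gram–Schmidt basis,

$$X=\sum_{k=2}^n h_k^{-2}\Big|\phi_k-\sum_{j<k}\lambda_j\phi_j\Big|^2. \tag{4.1}$$

For a fixed $k$, adjoin $N$ points ${\bf x}'_r={\bf o}+h_k{\bf e}_r$, where the ${\bf e}_r$ are new orthonormal directions. Each predecessor is equidistant from ${\bf x}_k$ and ${\bf x}'_r$. The points ${\bf x}_k,{\bf x}'_1,\dots,{\bf x}'_N$ are at mutual squared distance $2h_k^2$.

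The vector $\phi_k-N^{-1}\sum_r\phi({\bf x}_r')$ therefore has scalar product $\frac12(2h_k^2)^a$ with every $\phi_k-\phi_j$, $j<k$. Its squared norm is $\frac12(1+1/N)(2h_k^2)^a$. Applying the Cauchy–Schwarz inequality in (4.1) and letting $N\to\infty$ gives

$$X\ge\sum_{k=2}^n(2h_k^2)^{-\beta}. \tag{4.2}$$

Take the ordering uniformly at random and put $A_k=\mathsf E(2h_k^2)^{-\beta}$. Rescale so that the mean of $s_{ij}^{-\beta}$ over pairs is $1$. Then $Y=\binom n2$ and $A_2=2^{-\beta}\ge1/2$.

Let ${\bf r},{\bf r}'$ be the perpendiculars from the hull of the first $k-1$ vertices to ${\bf x}_k$ and ${\bf x}_{k+1}$. Let $\zeta$ be the absolute value of the cosine of the angle between them. Then

$$s_{k,k+1}\ge(r^2+r'^2)(1-\zeta),\qquad h_{k+1}^2=r'^2(1-\zeta^2).$$

Put $w=(2h_{k+1}^2)^{-\beta}$. The convexity of $s^{-\beta}$ and the symmetry between ${\bf r}$ and ${\bf r}'$ give

$$1=\mathsf E\,s_{k,k+1}^{-\beta}\le\mathsf E\,(2r'^2)^{-\beta}(1-\zeta)^{-\beta}=\mathsf E\,w(1+\zeta)^\beta\le A_{k+1}+\beta\,\mathsf E\,w\zeta.$$

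We also have $\mathsf E\,w(1-\zeta^2)^\beta=A_k$ and $\beta\zeta^2\le1-(1-\zeta^2)^\beta$. Hence

$$(\beta\,\mathsf E\,w\zeta)^2\le A_{k+1}(A_{k+1}-A_k).$$

If $A_{k+1}<1$, the last two displays imply $A_{k+1}(2-A_k)\ge1$. By induction, $A_k\ge1-1/k$. Averaging (4.2) now gives $X\ge n-H_n$, which proves (1.6).

### B. Triangles

For a triangle with angles $\omega_i$, one has $-\mathsf L_{ij}s_{ij}=1-\cot\omega_i\cot\omega_j$. The three products of cotangents sum to $1$, and

$$X-\tfrac23Y=\sum_{i<j}\left(\tfrac13-\cot\omega_i\cot\omega_j\right)s_{ij}^{-\beta}.$$

The coefficients sum to zero. The coefficient of the longest side is nonpositive, and that of the shortest side is nonnegative. Subtracting the middle value of $s_{ij}^{-\beta}$ makes every term nonnegative. Thus $\rho_3=3/2$ for all $\varepsilon$.

### C. Arbitrary $n$ and small $\varepsilon$

Suppose that there is a sequence $a\to0$ and a sequence of simplices with $X<2Y/n$. Normalize them by $\min s_{ij}=1$, so that $X<n-1$. We first show that the simplices tend to the regular one.

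Use the representation $s^a=c_a\int_0^\infty(1-e^{-ts})t^{-1-a}dt$, in which $c_a/a\to1$. It gives

$$X=\frac{c_a}2\int_0^\infty{\rm tr}(\mathsf LK_t)\,t^{-1-a}dt,\qquad(K_t)_{ij}=e^{-ts_{ij}}.$$

The matrix $K_t$ is positive semidefinite, and its eigenvalues are at least $1-ne^{-t}$. Keeping only $t\ge1/a$, we obtain $X\ge[1-o(1)]\frac12{\rm tr}\,\mathsf L$. In particular, $\mathsf L$ is bounded.

Write ${\bf f}_i-{\bf f}_j=2{\bf x}_{ij}/s_{ij}+{\bf g}_{ij}$, where ${\bf g}_{ij}\perp{\bf x}_{ij}$. Summing squares gives

$$\tfrac12{\rm tr}\,\mathsf L=\frac2n\sum_{i<j}\frac1{s_{ij}}+\frac1{2n}\sum_{i<j}|{\bf g}_{ij}|^2.$$

Since $Y=\sum s_{ij}^{-1}+o(1)$, all ${\bf g}_{ij}$ tend to zero.

Let $e_{ij}=(e_i-e_j)/\sqrt2\in\mathbb R^n$. Taking scalar products with the bounded vectors ${\bf f}_l$ shows that $\mathsf Le_{ij}-2e_{ij}/s_{ij}\to0$. Along a subsequence, every $e_{ij}$ is thus an eigenvector of the limiting symmetric matrix. Two such vectors with a common index are not orthogonal, so all the eigenvalues coincide. Therefore all $s_{ij}\to1$.

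Now write $s_{ij}=1+\eta_{ij}$. Let $E$ be the symmetric operator on zero-sum vectors with $e_{ij}\cdot Ee_{ij}=\eta_{ij}$. On this space $\mathsf L=2(1+E)^{-1}$, and ${\rm tr}\,B=\frac2n\sum_{i<j}e_{ij}\cdot Be_{ij}$ for any operator $B$. Expansion gives, uniformly for small $a$,

$$X-\frac2nY=\beta\Big[{\rm tr}E^2-\frac2n\sum_{i<j}\eta_{ij}^2\Big]+O(|\eta|^3)=\frac{2\beta}n\sum_{i<j}|Ee_{ij}-\eta_{ij}e_{ij}|^2+O(|\eta|^3).$$

By the same eigenvector argument, the quadratic form vanishes only when $E$ is a multiple of the identity. On the closed cone $\min\eta_{ij}=0$ it is therefore at least $c|\eta|^2$. This contradicts $X<2Y/n$. Hence $\rho_n=n/2$ for $\varepsilon\le\varepsilon_n$, and (1.7) is proved.

## V. HIGH ORDERS AT FIXED DIMENSION

In this section $d$, $\alpha$ and $\varepsilon$ are fixed. Constants do not depend on $n$ unless this is indicated. We rescale to $W=1$ and examine the first exit from the shell $1/2<W<2$.

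### A. Upper bound

We construct a smooth approximation of $W$ whose drift grows slowly with $n$. The construction perturbs a soft maximum by a random field with many scales. The way the perturbation controls near ties is borrowed from fluctuation bounds for disordered systems [14], and multiscale test functions of a related kind are used in matching problems [15].

Let $\delta=1/(100d^2)$, and let $\lambda=2^J$ be the least power of two with $\lambda\ge\delta^{-1}\ln n$. Set

$$Z=\sum_{j=0}^J2^{j(1-\varepsilon)/2},\qquad\pi_j=\frac\delta Z\,2^{j(1-\varepsilon)/2}.$$

For independent $u_{j\mu}$, uniformly distributed in the complex unit disk, define

$$\xi({\bf y})=\sum_{j=0}^J\sum_{\mu=1}^d2^{-j}\pi_j\,{\rm Re}\left(u_{j\mu}e^{i2^jy^\mu}\right).$$

This field is statistically homogeneous, and $|\xi|,|\nabla\xi|\le d\delta$. For each of the $2d$ signed coordinate vectors ${\bf e}$, put

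$$\psi({\bf y})={\bf e}\cdot{\bf y}+\xi({\bf y}),\qquad G_{\bf e}=\frac1\lambda\ln\sum_ie^{\lambda\psi({\bf x}_i)},\qquad w_i=e^{\lambda[\psi({\bf x}_i)-G_{\bf e}]}.$$

The function $\Phi=\sum_{\bf e}\mathsf E_uG_{\bf e}$ is smooth and translation invariant, and $|\Phi-W|\le0.1$. We show that inside the shell, for $\kappa\le1/\lambda$,

$$\mathcal L_\kappa\Phi\le CZ^2,\qquad\Gamma(\Phi)\ge c. \tag{5.1}$$

Only mixed derivatives enter (2.1). For $i\ne l$ they equal

$$\partial_i\otimes\partial_lG_{\bf e}=-\lambda w_iw_l\,\nabla\psi({\bf x}_i)\otimes\nabla\psi({\bf x}_l).$$

Since $|\nabla\psi|\le2$, it follows that

$$\mathcal L_\kappa\Phi\le C\lambda\kappa+C\lambda\sum_{{\bf e},\mu}\mathsf E_u\sum_{i,l}w_iw_l|x_{il}^\mu|^\varepsilon. \tag{5.2}$$

As a function of a single $u_{j\mu}$, $G_{\bf e}$ has gradient of length at most $2^{-j}\pi_j$. Its Laplacian is

$$\lambda(2^{-j}\pi_j)^2\sum_{i,l}w_iw_l\left(1-\cos2^jx_{il}^\mu\right).$$

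The divergence theorem on the disk then gives

$$\lambda\,\mathsf E_u\sum_{i,l}w_iw_l\left(1-\cos2^jx_{il}^\mu\right)\le2^{j+1}/\pi_j. \tag{5.3}$$

For $|y|\le2$, either $|y|\le2^{-J}$ or $1\le2^j|y|\le2$ for some $0\le j\le J$. Hence

$$|y|^\varepsilon\le C\Big[2^{-J\varepsilon}+\sum_{j=0}^J2^{-j\varepsilon}(1-\cos2^jy)\Big].$$

Combining this with (5.2) and (5.3), we get

$$\mathcal L_\kappa\Phi\le C\Big[1+2^{J(1-\varepsilon)}+\sum_j2^{j(1-\varepsilon)}/\pi_j\Big]\le CZ^2.$$

For the second estimate in (5.1), place the origin at ${\bf x}_1$, so that all $|{\bf x}_i|\le2$. The entropy of the weights $w_i$ is at most $\ln n$. Therefore $\sum_iw_i\psi({\bf x}_i)\ge\max_i\psi({\bf x}_i)-\delta$, and the bounds on $\xi$ give

$$\sum_i{\bf x}_i\cdot\partial_i\Phi\ge W-2d(4d\delta+\delta)\ge0.4. \tag{5.4}$$

Choose a fixed smooth, compactly supported function equal to $|{\bf y}|^2/2$ on the ball of radius $2$. The left side of (5.4) is the pairing of its gradient with $\sum_i{\bf p}_i\,\delta({\bf y}-{\bf x}_i)$. In Fourier space this pairing involves only $Q\hat{\bf p}$. By the Cauchy–Schwarz inequality and (2.2), its square is at most $C\,\Gamma(\Phi)$. This proves (5.1), and it is the step that requires $\alpha>0$.

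With $\sigma=C'Z^2\ge2$ and $C'$ large enough, (5.1) implies

$$\mathcal L_\kappa e^{-\sigma\Phi}=\left[\tfrac12\sigma^2\Gamma(\Phi)-\sigma\mathcal L_\kappa\Phi\right]e^{-\sigma\Phi}\ge\sigma e^{-\sigma\Phi}.$$

Start at $W=1$, and stop the submartingale $e^{-\sigma(t+\Phi)}$ on exit from the shell or at $t=2$. If $p$ is the probability of stopping at $W=1/2$, then

$$e^{-1.1\sigma}\le p\,e^{-0.4\sigma}+e^{-1.9\sigma},$$

so $p\ge e^{-\sigma}$.

In the original units, a cluster of size $R\ge r_0\ge\lambda^{1/\varepsilon}$ thus halves within time $2R^{2-\varepsilon}$ with probability at least $e^{-\sigma}$. Iterating this estimate and applying (ii) gives $\tau_n\le\sigma/\ln2+2\le CZ^2$. The quantity $Z^2$ is of order $(\ln n)^{1-\varepsilon}$ for $\varepsilon<1$, of order $(\ln\ln n)^2$ for $\varepsilon=1$, and bounded for $\varepsilon>1$. This proves the upper bounds in (1.10).

### B. Lower bound for $\varepsilon<1$

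Here we show that a large cluster almost always expands before it can contract. Let $\kappa\le1$, $k=\lfloor\log_2n\rfloor$, $\delta=40/k$, and $y_i=x_i^1-x_1^1$.

Begin with any group of $2^k$ particles and repeat the following step $k$ times. For the current group, of size $N\ge2$, wait until

$$G=N^{-2}\sum_{i,l}|y_i-y_l|\ge\delta/4.$$

Then retain the half of the group with the larger $y_i$. This selection raises the group mean by the mean absolute deviation from a median, which is at least $G/2\ge\delta/8$. The $k$ selections together raise it by at least $5$.

To bound the waiting time, define an even function $\varphi$ by

$$\varphi(0)=\varphi'(0)=0,\qquad\varphi''(y)=\frac{{\bf 1}_{|y|\le\delta}}{\kappa+|y|^\varepsilon}.$$

Since $\varepsilon<1$, we have $0\le\varphi(y)\le\delta^{1-\varepsilon}|y|/(1-\varepsilon)$.

For $i\ne l$, the martingale $y_i-y_l$ has quadratic variation rate at least $c(\kappa+|y_i-y_l|^\varepsilon)$. While $G<\delta/4$, at least a quarter of the $N^2$ ordered pairs have $i\ne l$ and $|y_i-y_l|\le\delta$. During the wait, $N^{-2}\sum\varphi(y_i-y_l)$ therefore has drift at least $c$ and stays between $0$ and $C\delta^{2-\varepsilon}$.

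The mean waiting time is thus at most $t_*=C\delta^{2-\varepsilon}$, uniformly in the starting point, in $N$ and in $\kappa$. By the Markov property, its $j$th moment is at most $j!\,t_*^j$. Each waiting time $t$ consequently satisfies $\mathsf E\,e^{t/2t_*}\le2$, conditionally on the past. All $k$ steps are completed by the time

$$T=4kt_*=Ck^{\varepsilon-1},$$

except with probability at most $2^ke^{-2k}\le e^{-k}$.

Between selections the group mean is a martingale. While $W\le2$, its quadratic variation rate is bounded by a constant. The mean starts in $[-1,1]$ and cannot exceed $W$. If $W$ stays below $2$ and the selections are completed, the accumulated martingale increment must therefore be at most $-2$. The exponential martingale inequality gives

$$\mathsf P\{W<2\text{ throughout }[0,T]\}\le e^{-k}+e^{-c/T}.$$

Next consider the linear function of the separations that equals $W$ at time $0$. It never exceeds $W$, and it is a martingale whose quadratic variation rate is bounded inside the shell. So exit at $W=1/2$ before time $T$ has probability at most $e^{-c/T}$. Altogether, the probability of exit through the inner boundary is at most

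$$p_n=3\exp[-c(\ln n)^{1-\varepsilon}],$$

uniformly in the starting configuration.

In the original units, observe $W$ at its successive visits to the levels $2^j$, $j\ge0$. Each step goes down with conditional probability at most $p_n$. For large $n$, the quantity $[p_n/(1-p_n)]^j$ is then a supermartingale. Hence

$$\mathsf P_x\{\Theta<\infty\}\le C_n[1+W(x)]^{-\sigma},\qquad2^{-\sigma}=\frac{p_n}{1-p_n}.$$

For large $n$ we have $c(\ln n)^{1-\varepsilon}\le\sigma<d(n-1)$, and (i) gives $\tau_n\ge\sigma$. Together with (iii), this completes the proof of (1.9) and (1.10).

## VI. DISCUSSION AND CONCLUSION

Formula (1.7) can be checked against the earlier results. Its expansion is

$$\frac{\gamma_n}d\to-\frac{n(n-1)}2\wp\varepsilon+\frac{n^2(n-1)}4(\wp\varepsilon)^2-\frac{n^3(n-1)}8(\wp\varepsilon)^3+\cdots.$$

Since $h(\infty)=1$, the first two terms reproduce (1.3). For $n=2$, (1.7) is also the large-$d$ limit of the exact value $\gamma_2=-\varepsilon\alpha(d+\varepsilon)/(d-1+\alpha+\alpha\varepsilon)$ found in [3]. Neither result was used in the derivation.

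The series is geometric, with radius of convergence $2/(\wp n)$. Its singularity lies at negative $\varepsilon$. The sign change of the second-order approximation at large $n$ is an artifact of truncation.

At finite $d$, (1.9) and (1.10) determine the large-$n$ slope of $\Delta_n$ for all $\varepsilon$. The slope is $-(d+1-\varepsilon/2)$ for every $\alpha>0$, whereas it is $-1+\varepsilon/2$ at $\alpha=0$. The generalized dimensions $\tau_n/(n-1)$ therefore tend to zero however weak the compressibility is.

The saturation found for smooth flows in [9] persists throughout $1<\varepsilon<2$, which includes the Kolmogorov value $4/3$. It fails for $\varepsilon<1$. In that range the limits $d\to\infty$ and $n\to\infty$ do not commute, since (1.5) and (1.6) give the plateau $\tau_n/d\to2/(\wp\varepsilon)$ when $d\to\infty$ is taken first.

Three points remain open.

1. We expect $\rho_n=n/2$ for all $n$ and $\varepsilon$, which would make (1.7) exact throughout. For $n\ge4$ and $\varepsilon>\varepsilon_n$ we have proved only (1.6), and our argument gives no explicit value of $\varepsilon_n$.
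2. At $\varepsilon=1$ we have only an upper bound on $\tau_n$.
3. We have bounded the upper and lower limits in (1.4), but have not proved that they coincide at finite $d$.
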